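\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\RCA}{\mathsf{RCA_0}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\IS}{\mathsf{I}\Sigma^0_2}
\newcommand{\BS}{\mathsf{B}\Sigma^0_2}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mb}{\mathbf}
\newcommand{\tb}{\textbf}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\nx}{\mathrm{next}}
\newcommand{\arcd}[2]{#1\xrightarrow{\downarrow}#2}
\newcommand{\arce}[2]{#1\xrightarrow{\Downarrow}#2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
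\newtheorem{example}[theorem]{Example}

\title{The strength of MSCT soundness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We determine the reverse-mathematical strength of the soundness of size-change termination in its original multipath form (MSCT). Frittaion, Pelupessy, Steila and Yokoyama proved that soundness of the idempotent form is equivalent to $\WO(\omega_3)$ over $\RCA$, and asked whether the same is true of MSCT. The answer is no. MSCT soundness is equivalent to the statement ``$\omega^{\omega^n}$ is well-ordered for every $n$ up to which $\Sigma^0_2$-induction holds'', and it is $\Pi^1_1$-conservative over $\RCA+\{\WO(\omega^{\omega^n}): n\text{ standard}\}$. The proof uses a combinatorial invariant of size-change graphs, which also yields the exact strength of soundness for each arity and for each fixed set of graphs.
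\end{abstract}

\section{Introduction}

A size-change argument shows that a recursive program halts by tracking inequalities between parameter values from one call to the next. The inequalities are recorded in a finite set of graphs, called a description of the program. Lee, Jones and Ben-Amram \cite{LJB} gave two conditions on a description, each of which guarantees termination. We use the names given to them in \cite{FPSY}. The terms involved are explained in Section~\ref{framework}.

\begin{definition}
Let $\G$ be a finite set of size-change graphs.
\begin{itemize}
\item $\G$ is \tb{MSCT} if each infinite multipath in $\G$ has an infinite descent.
\item $\G$ is \tb{ISCT} if each idempotent composition of graphs from $\G$ has an arc $\arcd{x}{x}$.
\end{itemize}
\tb{MSCT soundness} is the statement that every program with a safe MSCT description is terminating. \tb{ISCT soundness} is defined likewise.
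\end{definition}

Frittaion, Steila and Yokoyama \cite{FSY} showed that MSCT implies ISCT in $\RCA$, and that the converse is equivalent to $\IS$. Frittaion, Pelupessy, Steila and Yokoyama \cite{FPSY} then proved that, over $\RCA$,
\begin{itemize}
\item ISCT soundness $=\WO(\omega_3)\geq$ MSCT soundness $>\WO(\omega^\omega)$.
\end{itemize}
Here $\omega_3=\omega^{\omega^\omega}$, and $=$, $\geq$, $>$ denote equivalence, implication and strict implication. The two soundness statements coincide in the presence of $\IS$. Whether MSCT soundness is equivalent to $\WO(\omega_3)$ over $\RCA$ alone is the main question left open in \cite{FPSY}.

We answer it by finding the exact strength of MSCT soundness. Write $\IS(n)$ for $\Sigma^0_2$-induction up to $n$.

\begin{theorem}[$\RCA$]\label{main}
MSCT soundness is equivalent to
\[ \forall n\,\bigl(\IS(n)\rightarrow\WO(\omega^{\omega^n})\bigr). \]
\end{theorem}

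From this we obtain its $\Pi^1_1$ consequences, and the negative answer. Let
\[ \mathsf T=\RCA+\{\WO(\omega^{\omega^n}): n\text{ standard}\}. \]

\begin{theorem}\label{conservation}
$\RCA+{}$MSCT soundness is a $\Pi^1_1$-conservative extension of $\mathsf T$. It does not prove $\WO(\omega_3)$, even if $\BS$ is added.
\end{theorem}

The difficult direction of Theorem~\ref{main} is the upper bound. An ordinal bound in terms of the number of parameters is not enough, because $\RCA$ proves that there are MSCT descriptions of every arity. We introduce the \emph{degree} $d$ of an ISCT set $\G$, a number computable from $\G$ and at most its arity, and prove two things about it. If $\G$ is MSCT, then $\IS(d)$ holds. And $\G$ has a ranking function into $\omega^d\cdot K$ for some finite $K$, where the exponent $d$ cannot be lowered.

The degree also refines the equivalence of ISCT soundness with $\WO(\omega_3)$ level by level. Call $\G$ \emph{sound} if all programs whose calls are described by graphs from $\G$ terminate (Definition~\ref{governs}).

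\begin{theorem}\label{levels}\
\begin{enumerate}[(a)]
\item $\RCA$ proves that, for all $r\geq1$, ISCT soundness for programs of arity at most $r$ is equivalent to $\WO(\omega^{\omega^r})$.
\item For each standard ISCT set $\G$ of degree $d\geq1$, $\RCA$ proves that $\G$ is sound if and only if $\WO(\omega^{\omega^{d-1}})$.
\end{enumerate}
\end{theorem}

The upper bound in \cite{FPSY} has an exponent that depends on a Ramsey number. Our proof goes through ranking functions instead. These were constructed for size-change termination by Lee \cite{Lee}, Ben-Amram and Lee \cite{BL} and Ben-Amram \cite{BA10}. The ranking functions of \cite{BA10} already have optimal height in the worst case, and Ben-Amram \cite{BA02} identified the functions computed by these programs as the multiply recursive ones. So the contribution of part (a) is the equivalence over $\RCA$. We take two ideas from \cite{BA10}: splitting function symbols according to the order of their parameters (full elaboration), and following one parameter at each point of the program (singleton thread preservers). The new ingredients are the degree, which is optimal for each individual description, and its connection with induction. The forcing used for Theorem~\ref{conservation} is a variant of Towsner's \cite{Tow}.

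\subsection{Reverse mathematics}

See \cite{SOSOA} for subsystems of second-order arithmetic and \cite{HP} for the induction and bounding schemes $\IS$ and $\BS$. The base theory $\RCA$ has $\Delta^0_1$-comprehension and $\Sigma^0_1$-induction. Ordinals are given in Cantor normal form, and $\WO(\alpha)$ says that there is no infinite descending sequence in $\alpha$. In $\RCA$, bounded monotone sequences of numbers are eventually constant, and the lexicographic product of two well-orders is a well-order. We shall need the following classical result (see \cite{Som} and \cite[Remark 2.4]{Sim}).

\begin{theorem}\label{classical}
$\RCA+\IS$ proves $\WO(\omega^{\omega^n})$ for each standard $n$, but does not prove $\WO(\omega_3)$.
\end{theorem}

The statement $\IS(n)$ says that
\[ \varphi(0)\land\forall i<n\,(\varphi(i)\to\varphi(i+1))\ \rightarrow\ \varphi(n) \]
for all $\Sigma^0_2$ formulas $\varphi$ with number and set parameters. Using a universal formula, it is a single $\Pi^1_1$ formula in the variable $n$. Clearly $\IS(0)$ holds and $\IS(n)$ implies $\IS(n+1)$. Thus $\RCA$ proves $\IS(n)$ for each standard $n$, while $\IS$ is $\forall n\,\IS(n)$.

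A \tb{lower limit} of $c\colon\N\to\N$ is a number $j$ such that $c(t)\geq j$ for all large $t$ and $c(t)=j$ for infinitely many $t$. The next lemma is a local version of characterizations of $\IS$ found in \cite{FSY,KMPS}.

\begin{lemma}[$\RCA$]\label{liminf}
For $n\geq1$, $\IS(n)$ holds if and only if every $c\colon\N\to\{1,\dots,n\}$ has a lower limit.
\end{lemma}
\begin{proof}
The formula ``$c(t)>i$ for all large $t$'' is $\Sigma^0_2$, true for $i=0$ and false for $i=n$. By $\IS(n)$ it is true for some $j-1$ and false for $j$. This $j$ is a lower limit.

Conversely, let $\varphi(i)\equiv\exists y\forall z\,\theta(i,y,z)$ be a counterexample to $\IS(n)$. Let $m(i,t)$ be the least $y\leq t$ with $\forall z\leq t\,\theta(i,y,z)$, or $t+1$ if there is none. It is non-decreasing in $t$, and eventually constant if and only if $\varphi(i)$. Let $c(t)$ be the least $i\in\{1,\dots,n\}$ with $m(i,t+1)\neq m(i,t)$, or $n$ if there is none. Suppose that $j$ is a lower limit of $c$. Then $\varphi(j-1)$ holds, since either $j=1$ or $m(j-1,t)$ is eventually constant. Hence $\varphi(j)$ holds, so $j<n$ and $m(j,t)$ is eventually constant. But then $c(t)\neq j$ for all large $t$.
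\end{proof}

\section{SCT framework}\label{framework}

We use the language and the semantics of \cite{FPSY}.

\subsection{Programs}

A \tb{program} $P$ is a finite list of equations $f(\mb x)=e^f$, one for each of its function identifiers. The first identifier is the entry function. The \tb{arity} of $P$ is the largest arity of an identifier. Arithmetic expressions are built from $x$, $x+1$ and $x-1$ by applying identifiers and primitive operators. The body $e^f$ is built from arithmetic expressions by if-then-else, and its tests are boolean combinations of $x=0$, $x=1$, $x<y$ and $x\leq y$. Primitive operators denote arbitrary total functions, which we regard as part of the program.

Terms are evaluated by rewriting the leftmost subterm $f(\mb u)$ whose arguments are numbers. If $f$ is an operator, this subterm is replaced by its value. If $f$ is an identifier, it is replaced by $e^f(\mb u)$, the branch of $e^f$ selected by $\mb u$ with $\mb u$ substituted for the parameters. $P$ is \tb{terminating} if its entry function reduces to a number on every input.

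A \tb{state} is a pair $(f,\mb u)$, where $\mb u$ assigns a number $u_x$ to each parameter $x$ of $f$. A \tb{call} $\tau\colon f\to g$ is an occurrence of the identifier $g$ in $e^f$. We write $(f,\mb u)\xrightarrow{\tau}(g,\mb v)$ if $\tau$ lies in the branch selected by $\mb u$ and its arguments reduce to $\mb v$.

\subsection{Size-change graphs}

A \tb{size-change graph} $G\colon f\to g$ is a set of strict arcs $\arcd{x}{y}$ and non-strict arcs $\arce{x}{y}$ from parameters of $f$ to parameters of $g$. We write $x\to y$ for an arc of either kind. The \tb{transition} $(f,\mb u)\xrightarrow{G}(g,\mb v)$ holds if $u_x\geq v_y$ for all arcs and $u_x>v_y$ for all strict arcs. We omit $f$ and $g$ when they are clear.

A \tb{multipath} is a sequence of graphs in which the target of each graph is the source of the next. A \tb{thread} is a chain of arcs through consecutive graphs of a multipath. An \tb{infinite descent} is a thread with infinitely many strict arcs; it may start at any point. The \tb{composition} of a finite multipath has an arc $x\to y$ if some thread runs from $x$ at the beginning to $y$ at the end. That arc is strict if some such thread contains a strict arc.

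A graph $G$ safely describes a call $\tau$ if $\xrightarrow{\tau}$ is contained in $\xrightarrow{G}$. A \tb{safe description} of $P$ consists of one such graph for each call. A \tb{ranking function} for $\G$ is a map $\rho$ from states to ordinals with $\rho(\sigma)>\rho(\sigma')$ whenever $\sigma\xrightarrow{G}\sigma'$ and $G\in\G$.

\begin{definition}\label{governs}
Let $\G$ be a finite set of size-change graphs over a finite set of function symbols. Suppose we can assign to each identifier $F$ of $P$ a symbol $f$, and identify the parameters of $f$ with some of those of $F$, so that each call of $P$ is safely described by a graph of $\G$ between the assigned symbols. Then we say that $\G$ \tb{governs} $P$. We call $\G$ \tb{sound} if every program it governs is terminating.
\end{definition}

So $P$ may have more identifiers than $\G$, and parameters that $\G$ does not mention. Any safe description of $P$ governs $P$.

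\begin{example}\label{lex}
As in \cite{FPSY}, let $\A_n=\{A_1,\dots,A_{n+1}\}$, on one symbol with parameters $x_1,\dots,x_{n+1}$, where $A_j$ has the arcs $\arcd{x_j}{x_j}$ and $\arce{x_i}{x_i}$ for $i<j$. A composition of these graphs has the arc $\arcd{x_j}{x_j}$ for the least index $j$ that occurs, so $\A_n$ is ISCT. If $j$ is a lower limit of $c$, then $A_{c(0)},A_{c(1)},\dots$ has an infinite descent on $x_j$. By Lemma~\ref{liminf}, $\IS(n)$ therefore implies that $\A_n$ is MSCT.
\end{example}

\section{The degree of a description}

In Sections 3--5 we work in $\RCA$. Fix an ISCT set $\G$, and let $r$ be the largest arity of its symbols.

\subsection{Sorting the parameters}

We define a finite directed multigraph $E$. A \tb{node} is a pair $s=(f,\pi)$, where $\pi$ maps the parameters of $f$ onto a set $\{1,\dots,k\}$. We put $|s|=k$ and call $1,\dots,k$ the \tb{positions} of $s$. Let $K$ be the number of nodes. A state $\sigma=(f,\mb u)$ \tb{lies at} the unique node $(f,\pi)$ such that $u_x<u_y$ if and only if $\pi(x)<\pi(y)$. We write $\sigma[i]$ for the value of the parameters in position $i$, and put $\sigma[0]=0$.

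For each $G\colon f\to g$ in $\G$ and all nodes $s=(f,\pi)$ and $s'=(g,\pi')$ there is an \tb{edge} $e\colon s\to s'$. It carries a size-change graph from the positions of $s$ to those of $s'$. This graph has an arc $i\to j$ if
\[ i\geq\pi(x)\quad\text{and}\quad \pi'(y)\geq j\qquad\text{for some arc $x\to y$ of $G$}. \]
The arc is strict if $x\to y$ can be chosen so that either it is strict or one of the two inequalities is strict.

A non-empty path $w$ in $E$ carries the composition of the graphs of its edges. We write $i\to_w j$ if this composition has an arc from $i$ to $j$, and $i\downarrow_w j$ if that arc is strict. Three properties follow from the definitions.

\begin{enumerate}[(E1)]
\item If $\sigma\xrightarrow{G}\sigma'$, then the values $\sigma[i]$ and $\sigma'[j]$ satisfy the arcs of the edge given by $G$ and the nodes at which $\sigma,\sigma'$ lie.
\item A path in $E$ projects to a multipath in $\G$. Applying the maps $\pi$ turns a thread in that multipath into a thread along the path, and strict arcs remain strict.
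\item If $i\to_w j$, and $i'\geq i$ and $j'\leq j$ are positions with $(i',j')\neq(i,j)$, then $i'\downarrow_w j'$.
\end{enumerate}
For (E3) on a path with several edges, change the first and last arcs of a thread. The graphs carried by paths can be listed by closing a finite set under composition. So quantifying over them is decidable.

A \tb{loop} at $s$ is a non-empty path from $s$ to $s$.

\begin{lemma}[$\RCA$]\label{loops}
Let $w$ be a loop.
\begin{enumerate}[(a)]
\item If $i\to_w j$ and not $i\downarrow_w i$, then $j\leq i$. If moreover $i\downarrow_w j$, then $j<i$.
\item There is a position $i$ with $i\downarrow_w i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate from (E3). For (b), let $H$ be the composition of the projection of $w$. Some power $H^m$ is idempotent, and so has an arc $\arcd{x}{x}$. By (E2), some thread along $w^m$ returns to its starting position and contains a strict arc. If (b) failed, then by (a) its position would never increase across a copy of $w$, and would decrease at least once.
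\end{proof}

\begin{definition}[degree]
For a loop $w$, let
\[ \lo(w)=\min\{i: i\downarrow_w i\},\qquad \hi(w)=\max\{j: i\to_w j\text{ for some }i\}. \]
Thus $\lo(w)\leq\hi(w)$. A \tb{tower} of height $d$ is a sequence $w_1,\dots,w_d$ of loops at one node with $\hi(w_j)<\lo(w_{j+1})$ for $1\leq j<d$. The \tb{degree} of $\G$ is the largest height of a tower, and is $0$ if there are no loops.
\end{definition}

The degree is computable from $\G$ and is at most $r$.

\begin{example}
At the node $x_1<\dots<x_{n+1}$, the graph $A_j$ gives a loop with $\lo=\hi=j$. So $\A_n$ has degree $n+1$. On the other hand, if all graphs have an arc $x\to x$ for every parameter $x$, then $\hi(w)=|s|$ for all loops $w$ at $s$, and the degree is at most $1$.
\end{example}

\subsection{From MSCT to induction}

Fix a tower $w_1,\dots,w_d$ with $d\geq1$. The \tb{level} $\lambda(i)$ of a position $i$ is the least $j$ with $i\leq\hi(w_j)$, or $d$ if there is none. It is non-decreasing in $i$.

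\begin{lemma}[$\RCA$]\label{level}
Let $i\to_{w_j}i'$. If $\lambda(i)<j$, then $i'\leq i$, and $i'<i$ if the arc is strict. In all cases $\lambda(i')\leq\min\{\lambda(i),j\}$.
\end{lemma}
\begin{proof}
If $\lambda(i)<j$, then $i\leq\hi(w_{\lambda(i)})<\lo(w_j)$ and Lemma~\ref{loops}(a) applies. In particular $\lambda(i')\leq\lambda(i)$. If $\lambda(i)\geq j$, use $i'\leq\hi(w_j)$ to get $\lambda(i')\leq j$.
\end{proof}

\begin{theorem}[$\RCA$]\label{induction}
If $\G$ is MSCT and has degree $d$, then $\IS(d)$ holds.
\end{theorem}
\begin{proof}
We may assume $d\geq1$. Let $c\colon\N\to\{1,\dots,d\}$. The projection of the infinite path $w_{c(0)}w_{c(1)}\cdots$ has an infinite descent. By (E2) this gives a sequence of positions $i_t$, defined for all large $t$, such that $i_t\to_{w_{c(t)}}i_{t+1}$ and infinitely many of these arcs are strict. By Lemma~\ref{level},
\[ \lambda(i_{t+1})\leq\min\{\lambda(i_t),c(t)\}. \]
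Hence $\lambda(i_t)$ is eventually constant, say equal to $j$, and $c(t)\geq j$ for all large $t$.

Suppose that $c(t)>j$ for all large $t$. Then, by the same lemma, $i_t$ is eventually non-increasing and decreases infinitely often, which is impossible. So $j$ is a lower limit of $c$. Now apply Lemma~\ref{liminf}.
\end{proof}

\section{Lower bound}

\subsection{A lexicographic program}

The program below is a variant of the generalized P\'eter-Ackermann function of \cite{FPSY}. It is arranged so that it can be compared directly with a descending sequence.

Fix $n$ and $p$. Identify an ordinal $\beta=\omega^nk+\omega^{n-1}x_1+\dots+x_n$ with the tuple $(k,x_1,\dots,x_n)$. For $\beta>0$, obtain $\beta[m]$ by subtracting $1$ from the last non-zero coordinate and setting all later coordinates to $m$. Then $\beta[m]<\beta$, and every $\xi<\beta$ whose coordinates are at most $m$ satisfies $\xi\leq\beta[m]$. Given a primitive operator $h$, let
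\begin{equation}\label{B}
B(\beta,y)=\begin{cases} y & \text{if $\beta=0$ or $y=0$,}\\
B(\beta[m],m),\ \text{ where } m=h(B(\beta,y-1)), & \text{otherwise.}\end{cases}
\end{equation}
For $k\leq p$ this is a program $P_{n,p}$ of arity $n+1$. Its identifiers are $B_p,\dots,B_0$, with $B_k(x_1,\dots,x_n,y)$ standing for $B(\beta,y)$. The last non-zero coordinate is found by tests $x_j=0$, and the expression for $m$ is written out wherever it occurs.

Put $x_{n+1}=y$. Each call $B_k\to B_k$ is safely described by some $A_j$, whatever its inner calls return. The calls $B_k\to B_{k-1}$ are safely described by the empty graph. This description is ISCT, and for $p=0$ its graphs belong to $\A_n$.

\begin{lemma}[$\RCA$]\label{diverge}
Let $\gamma<\omega^{n+1}$ have first coordinate $p$. If $\omega^\gamma$ is not well-ordered, then for some $h$ the computation of $B(\gamma,1)$ in $P_{n,p}$ is infinite.
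\end{lemma}
\begin{proof}
Let $\omega^\gamma>\alpha_0>\alpha_1>\cdots$. Let $\mc(t)$ be the largest coefficient occurring in $\alpha_t$ or in one of its exponents, and put $h(t)=t+\mc(t)+1$. Call $t$ a \emph{$\beta$-drop} if $\alpha_t$ and $\alpha_{t+1}$ differ in the coefficient of some $\omega^\xi$ with $\xi\geq\beta$. Let $N_\beta(z)$ be the number of $\beta$-drops below $z$. There are no $\gamma$-drops, so the following claim suffices.

\begin{claim}
If $B(\beta,y)$ reduces to a number $z$, then $N_\beta(z)\geq y$.
\end{claim}

We use $\Pi^0_1$-induction on the length of the reduction. The case $y=0$ is trivial. So is the case $\beta=0$, since every $t$ is a $0$-drop. Otherwise, let $z'$ be the value of $B(\beta,y-1)$ and let $m=h(z')$. By the induction hypothesis,
\[ N_\beta(z')\geq y-1\qquad\text{and}\qquad N_{\beta[m]}(z)\geq m. \]
So $z\geq m>z'$, and $[z',z)$ contains at least $m-z'>\mc(z')$ many $\beta[m]$-drops.

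Suppose that $[z',z)$ contains no $\beta$-drop. Then, for $z'\leq t\leq z$, the terms of $\alpha_t$ with exponent at least $\beta$ are fixed, and the sum $\eta_t$ of the other terms decreases. The exponents of $\eta_{z'}$ are below $\beta$ and have coordinates at most $m$, so they are at most $\beta[m]$. Hence $\eta_t$ is $\omega^{\beta[m]}c_t$ plus lower terms, where $c_t$ is non-increasing and decreases at each $\beta[m]$-drop. This contradicts $c_{z'}\leq\mc(z')$. Therefore $N_\beta(z)>N_\beta(z')\geq y-1$.
\end{proof}

\begin{corollary}[$\RCA$]\label{lower}\
\begin{enumerate}[(a)]
\item MSCT soundness implies $\forall n\,(\IS(n)\to\WO(\omega^{\omega^n}))$.
\item For $r\geq1$, ISCT soundness for arity at most $r$ implies $\WO(\omega^{\omega^r})$.
\end{enumerate}
\end{corollary}
\begin{proof}
The case $n=0$ of (a) is $\WO(\omega)$. For $n\geq1$, a descending sequence in $\omega^{\omega^n}$ lies in $\omega^\gamma$ for some $\gamma<\omega^n$. For (a), apply Lemma~\ref{diverge} to $P_{n,0}$, whose description is MSCT by Example~\ref{lex}. For (b), apply it to the programs $P_{r-1,p}$.
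\end{proof}

\subsection{Simulation along a tower}

We next show that a set of degree $d$ can simulate lexicographic descent on $\N^d$. Let $w_1,\dots,w_d$ be a tower at $(f,\pi)$, and let $G_{j,1},\dots,G_{j,m_j}$ be the projection of $w_j$. Here $A_1,\dots,A_d$ are the graphs of $\A_{d-1}$.

\begin{lemma}[$\RCA$]\label{simulate}
From $\mb a\in\N^d$ one can compute tuples of positive numbers $\mb u(\mb a)$ and $\mb u_{j,l}(\mb a)$ such that $\mb a\xrightarrow{A_j}\mb a'$ implies
\[ \mb u(\mb a)\xrightarrow{G_{j,1}}\mb u_{j,1}(\mb a')\xrightarrow{G_{j,2}}\cdots\xrightarrow{G_{j,m_j}}\mb u_{j,m_j}(\mb a')=\mb u(\mb a'). \]
\end{lemma}
\begin{proof}
Let $L=\max_j m_j$, and put
\[ V_{\mb a}(i)=r\,(a_1+\dots+a_{\lambda(i)})+i,\qquad \mb u(\mb a)_x=L\cdot V_{\mb a}(\pi(x))+1. \]
Assume $\mb a\xrightarrow{A_j}\mb a'$. We first check that $i\to_{w_j}i'$ implies $V_{\mb a}(i)\geq V_{\mb a'}(i')$, with strict inequality if the arc is strict. If $\lambda(i)<j$, this follows from Lemma~\ref{level}, since $a'_k\leq a_k$ for $k<j$. If $\lambda(i)\geq j$, then $\lambda(i')\leq j$ gives
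\[ V_{\mb a'}(i')\leq r\,(a'_1+\dots+a'_j)+r\leq r\,(a_1+\dots+a_j)<V_{\mb a}(i). \]

Put $\mb u_{j,m_j}(\mb a')=\mb u(\mb a')$. For $l=m_j-1,\dots,0$, let $\mb u_{j,l}(\mb a')$ be the pointwise least positive tuple that has a $G_{j,l+1}$-transition to $\mb u_{j,l+1}(\mb a')$. It remains to see that $\mb u_{j,0}(\mb a')\leq\mb u(\mb a)$ pointwise.

The entry of $\mb u_{j,0}(\mb a')$ at $x$ is either at most $L+1$, or equal to $\mb u(\mb a')_y+k$ for a thread from $x$ to $y$ through the whole multipath with $k\leq L$ strict arcs. In the first case we are done. In the second, (E2) gives $\pi(x)\to_{w_j}\pi(y)$, strictly if $k>0$, and the inequality for $V$ applies.
\end{proof}

In particular, if $\rho$ is any ranking function for $\G$, then $\mb a\mapsto\rho(f,\mb u(\mb a))$ embeds $\omega^d$ into its range.

\begin{proposition}[$\RCA$]\label{lowerG}
If $\G$ is sound and has degree $d\geq1$, then $\WO(\omega^{\omega^{d-1}})$.
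\end{proposition}
\begin{proof}
We may assume $d\geq2$. Suppose that $\omega^\gamma$ is not well-ordered, where $\gamma<\omega^{d-1}$, and take $h$ from the proof of Lemma~\ref{diverge}. The program $P_{d-1,0}$ has one identifier $B$, whose parameters we call $\mb a$. Say that a call has type $j$ if it is described by $A_j$.

For positive $\mb u$, let $\nx_{j,l}(\mb a,\mb u)$ be the pointwise largest $\mb v\leq\mb u_{j,l}(\mb a)$ with $\mb u\xrightarrow{G_{j,l}}\mb v$. For other $\mb u$ define it arbitrarily. We use its coordinates as primitive operators.

Define a program with entry function $D(\mb a,\mb u)$ and further identifiers $D_{j,l}(\mb a,\mb u)$ for $1\leq l<m_j$. Let $D_{j,m_j}$ mean $D$. In $D_{j,l}$, the tuple $\mb u$ consists of the parameters of the target of $G_{j,l}$. Each body returns $a_1$ if some entry of $\mb u$ is $0$. Otherwise:
\begin{itemize}
\item for $l<m_j$, the body of $D_{j,l}$ is $D_{j,l+1}(\mb a,\nx_{j,l+1}(\mb a,\mb u))$;
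\item the body of $D$ is that of $B$, with each call $B(\mb e)$ of type $j$ replaced, from the inside out, by $D_{j,1}(\mb e,\nx_{j,1}(\mb e,\mb u))$.
\end{itemize}
By the definition of $\nx$, this program is governed by $\G$.

Consider the evaluation of $D(\mb a,\mb u(\mb a))$. If the arguments $\mb e$ of a call of type $j$ reduce to $\mb a'$, then $\mb a\xrightarrow{A_j}\mb a'$. By Lemma~\ref{simulate}, this call passes through the terms $D_{j,l}(\mb a',\mb u_{j,l}(\mb a'))$ and reaches $D(\mb a',\mb u(\mb a'))$. So whenever $D(\mb a,\mb u(\mb a))$ has a value, that value obeys \eqref{B}, with shorter computations on the right-hand side. Nothing else was used to prove the claim in Lemma~\ref{diverge}. Hence $D(\mb a,\mb u(\mb a))$ has no value for $\mb a=(\gamma,1)$, and $\G$ is not sound.
\end{proof}

\section{Upper bound}

The main step is the following.

\begin{theorem}[$\RCA$]\label{rank}
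If $\G$ is ISCT of degree $d$, then $\G$ has a ranking function into $\omega^d\cdot K$, where $K$ is the number of nodes.
\end{theorem}

\tb{Proof idea}: We build a lexicographic ranking by repeatedly finding a value that never increases and deleting the edges on which it decreases. This may take many more than $d$ rounds. However, a round costs only a finite factor if its value is bounded by one that is already known not to increase. We pay a factor $\omega$ only when no such round is possible, and each time this happens we find one more loop of a tower.

\subsection{Guides}

For a non-empty path $w$, let $\varphi_w(i)$ be the largest $j$ with $i\to_w j$. Put $\varphi_w(i)=0$ if there is none, and in particular if $i=0$. For the empty path, $\varphi_w$ is the identity. By (E3), $\varphi_w$ is non-decreasing and $\varphi_{ww'}=\varphi_{w'}\circ\varphi_w$. For non-empty $w$ we have $i\to_w j$ if and only if $1\leq j\leq\varphi_w(i)$. For a loop $w$ at $s$ we have $\hi(w)=\varphi_w(|s|)$.

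Let $C$ be a strongly connected subgraph of $E$, possibly a single node without edges.

\begin{definition}
A \tb{guide} on $C$ assigns to each node $s$ of $C$ a number $q(s)\in\{0,\dots,|s|\}$, so that $q(s')\leq\varphi_e(q(s))$ for every edge $e\colon s\to s'$ of $C$. It is \tb{strict} on $e$ if $q(s)\downarrow_e q(s')$. For a guide $b$, the pair $(C,b)$ is \tb{quiet} if no guide $q\leq b$ is strict on any edge of $C$.
\end{definition}

For a state $\sigma$ lying at $s$, write $\sigma[q]$ for $\sigma[q(s)]$. By (E1), $\sigma[q]$ does not increase on a transition along an edge of $C$, and it decreases if $q$ is strict on that edge. The constant $0$ is a guide. So is
\[ \tp_C(s)=\min\{\varphi_w(|s_0|): w\text{ a possibly empty path in $C$ from some $s_0$ to $s$}\}, \]
as one sees by appending an edge to a path that attains the minimum.

\begin{lemma}[$\RCA$]\label{quiet}
Suppose that $C$ has an edge and $(C,b)$ is quiet. Then at each node $s$ of $C$ there is a loop $w$ in $C$ with
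\[ b(s)<\lo(w)\leq\hi(w)\leq\tp_C(s). \]
\end{lemma}
\begin{proof}
All paths are taken in $C$, and all loops are at $s$.

\emph{Step 1.} Let $q\leq b$ be a guide. We show that $\varphi_w(q(s))=q(s')$ for every path $w$ from $s$ to $s'$, and that no loop $w$ has $q(s)\downarrow_w q(s)$.

If $q$ vanishes at one node, then it vanishes everywhere by strong connectivity, and both assertions are trivial. Otherwise $\varphi_e(q(s'))=q(s'')$ for every edge $e\colon s'\to s''$, since a larger value would make $q$ strict on $e$ by (E3). This gives the first assertion. It also shows that a thread starting at $q(s)$ never rises above $q$. No arc leads from a position below $q(s')$ to $q(s'')$, again because $q$ would be strict. So a thread from $q(s)$ to $q(s)$ follows $q$ throughout, and contains no strict arc.

\emph{Step 2.} Let
\[ Q=\{i : 0\leq i\leq b(s)\text{ and }\varphi_w(i)\geq i\text{ for all loops }w\}. \]
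For $i\in Q$, let $q_i(s')$ be the least value of $\varphi_w(i)$ over possibly empty paths $w$ from $s$ to $s'$. Then $q_i$ is a guide and $q_i(s)=i$. Also $q_i\leq b$, by Step 1 for $b$. Applying Step 1 to $q_i$, we get
\begin{equation}\label{fixed}
\varphi_w(i)=i\quad\text{and not}\quad i\downarrow_w i,\qquad\text{for all $i\in Q$ and all loops $w$.}
\end{equation}

\emph{Step 3.} By Step 1 for $b$, loops map $\{0,\dots,b(s)\}$ into itself. For $i\leq b(s)$, the least element of $\{\varphi_w(i): w\text{ a loop}\}$ therefore belongs to $Q$. Start with the empty path $v$. For $i=1,\dots,b(s)$ in turn, append to $v$ a loop that sends $\varphi_v(i)$ into $Q$. By \eqref{fixed}, numbers that have reached $Q$ stay there.

Finally, take a path from some $s_0$ to $s$ that attains $\tp_C(s)$, prefix it with a non-empty path from $s$ to $s_0$, and append this loop to $v$. The resulting loop $w$ satisfies $\hi(w)\leq\tp_C(s)$, and $\varphi_w(i)\in Q$ for all $i\leq b(s)$.

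Suppose that $i\downarrow_w i$ for some $i\leq b(s)$, and let $j=\varphi_w(i)\geq i$. Then $j\downarrow_w j$: this is trivial if $j=i$, and otherwise follows from $i\to_w j$ by (E3). As $j\in Q$, this contradicts \eqref{fixed}. Hence $\lo(w)>b(s)$.
\end{proof}

\subsection{The ranking function}

\begin{proof}[Proof of Theorem \ref{rank}]
Let $\delta(C,b)$ be the largest height of a tower of loops in $C$, at any node $s$, whose first loop has $\lo(w_1)>b(s)$. Put $\delta(C,b)=0$ if there is no such tower. Let $|C|$ be the number of edges of $C$.

By recursion on $|C|$ we define, for each guide $b$ on $C$, a function $\rho_{C,b}$ on the states lying at nodes of $C$. It will decrease on transitions along edges of $C$ and satisfy
\begin{equation}\label{bound}
\rho_{C,b}(\sigma)<\omega^{\delta(C,b)}\cdot\bigl(K(\sigma[b]+1)\bigr)^{|C|}.
\end{equation}
Each $\rho_{C,b}$ is given by a finite expression, and these two properties are $\Pi^0_1$. So the induction is available in $\RCA$. If $|C|=0$, put $\rho_{C,b}=0$. Assume now that $|C|>0$.

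\emph{Case 1. $(C,b)$ is not quiet.} Choose a guide $q\leq b$ that is strict on some edge, and delete all edges on which it is strict. List the strongly connected components of the remaining graph as $C_0,C_1,\dots$, so that every remaining edge between two components leads to a smaller index. There are at most $K$ of them. Each has fewer edges than $C$, and $b$ restricts to a guide on it with $\delta(C_i,b)\leq\delta$, where $\delta=\delta(C,b)$. For $\sigma$ lying at a node of $C_i$, put
\begin{gather*}
N(\sigma)=K\sigma[q]+i,\qquad H(\sigma)=\bigl(K(\sigma[b]+1)\bigr)^{|C|-1},\\
\rho_{C,b}(\sigma)=\omega^\delta\cdot N(\sigma)H(\sigma)+\rho_{C_i,b}(\sigma).
\end{gather*}
By the induction hypothesis,
\begin{equation}\label{sandwich}
\omega^\delta\cdot N(\sigma)H(\sigma)\leq\rho_{C,b}(\sigma)<\omega^\delta\cdot(N(\sigma)+1)H(\sigma).
\end{equation}
Since $q\leq b$, we have $N(\sigma)+1\leq K(\sigma[b]+1)$, and \eqref{bound} follows.

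Consider a transition along an edge $e$ of $C$. The value of $H$ does not increase. If $e$ is an edge of some $C_i$, then $N$ does not increase and $\rho_{C_i,b}$ decreases, so $\rho_{C,b}$ decreases. Otherwise $e$ was deleted or joins two components. Then $N$ decreases, and $\rho_{C,b}$ decreases by \eqref{sandwich}.

\emph{Case 2. $(C,b)$ is quiet.} By Lemma~\ref{quiet}, any tower counted by $\delta(C,\tp_C)$ can be extended by a new first loop to one counted by $\delta(C,b)$. The lemma also gives $\delta(C,b)\geq1$. Hence $\delta(C,\tp_C)<\delta(C,b)$.

The pair $(C,\tp_C)$ is not quiet, since otherwise the lemma would give $\tp_C(s)<\tp_C(s)$. So $\rho_{C,\tp_C}$ is defined by Case 1, and we put $\rho_{C,b}=\rho_{C,\tp_C}$. Its values are below $\omega^{\delta(C,\tp_C)+1}\leq\omega^{\delta(C,b)}$, which gives \eqref{bound}.

This completes the recursion. The pair $(C,0)$ is always quiet, so $\rho_{C,0}$ takes values below $\omega^{\delta(C,0)}\leq\omega^d$. List the strongly connected components of $E$ as $E_0,E_1,\dots$, with edges between components leading to smaller indices. For $\sigma$ lying at a node of $E_i$, put $\rho(\sigma)=\omega^d\cdot i+\rho_{E_i,0}(\sigma)$.
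\end{proof}

\subsection{From rankings to termination}

We use Tait's method for nested recursion \cite{Tait}, as in \cite{FPSY}, with a finite base for the exponentiation.

\begin{lemma}[$\RCA$]\label{terminate}
Let $0<\mu<\omega^\omega$. If $\G$ has a ranking function into $\omega\cdot\mu$ and $\WO(\omega^\mu)$ holds, then $\G$ is sound.
\end{lemma}
\begin{proof}
Let $\G$ govern $P$. The ranking function induces a map $\rho$ from the states of $P$ to $\omega\cdot\mu$ that decreases along each $\xrightarrow{\tau}$. Choose $a\geq2$ larger than the number of occurrences of identifiers in any body. Give the ordinal $\gamma=\omega\cdot\beta+m$ the weight $W(\gamma)=\omega^\beta\cdot a^m$. Then $\gamma'<\gamma$ implies $W(\gamma')\cdot(a-1)<W(\gamma)$.

Suppose that $f_0(\mb u_0)=t_0\to t_1\to\cdots$ is an infinite reduction sequence. By primitive recursion, label each occurrence of an identifier in each $t_n$ with an ordinal below $\omega\cdot\mu$. The occurrence in $t_0$ has label $\rho(f_0,\mb u_0)+1$. When $f(\mb u)$ is replaced by $e^f(\mb u)$, the new occurrences get the label $\rho(f,\mb u)$. All other occurrences keep their labels.

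Whenever $f(\mb u)$ is rewritten, with $f$ an identifier, its label exceeds $\rho(f,\mb u)$. This is clear in $t_0$. Any other occurrence came from a call $\tau$ when some $g(\mb v)$ was rewritten, and its arguments have since been reduced to $\mb u$. So $(g,\mb v)\xrightarrow{\tau}(f,\mb u)$, and its label is $\rho(g,\mb v)>\rho(f,\mb u)$.

Let $\alpha_n<\omega^\mu$ be the natural sum of the weights of the labels in $t_n$. Rewriting an identifier replaces one label by at most $a-1$ copies of a smaller label, so $\alpha_n$ decreases. Rewriting an operator leaves $\alpha_n$ unchanged and shortens the term. Hence steps of the first kind occur infinitely often, contrary to $\WO(\omega^\mu)$.
\end{proof}

\begin{corollary}[$\RCA$]\label{upper}
Let $\G$ be ISCT of degree $d$. If $d=0$, then $\G$ is sound. If $d\geq1$, then $\WO(\omega^{\omega^{d-1}\cdot K})$ implies that $\G$ is sound. In particular, $\WO(\omega^{\omega^d})$ suffices.
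\end{corollary}
\begin{proof}
Combine Theorem~\ref{rank} and Lemma~\ref{terminate}, with $\mu=1$ if $d=0$ and $\mu=\omega^{d-1}\cdot K$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
One direction is Corollary~\ref{lower}(a). For the other, let $\G$ be a safe MSCT description of $P$. Then $\G$ is ISCT \cite{FSY}; let $d$ be its degree. Theorem~\ref{induction} gives $\IS(d)$, so $\WO(\omega^{\omega^d})$ holds by assumption. By Corollary~\ref{upper}, $P$ is terminating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levels}]
Part (a) follows from Corollaries \ref{lower}(b) and \ref{upper}, since the degree is at most the arity. For (b), use Proposition~\ref{lowerG} and Corollary~\ref{upper}. The ordinal $\omega^{\omega^{d-1}\cdot K}$ is the lexicographic product of $K$ copies of $\omega^{\omega^{d-1}}$. As $K$ is standard, $\RCA$ proves that it is well-ordered if $\omega^{\omega^{d-1}}$ is.
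\end{proof}

\section{Conservation and separation}

By Theorem~\ref{main}, MSCT soundness holds in every model of $\mathsf T$ in which the standard cut is $\Sigma^0_2$-definable. Indeed, in such a model $\IS(n)$ fails for all nonstandard $n$. We give two constructions of such models.

\subsection{Making the standard cut definable}

Towsner \cite{Tow} showed that any subset of a countable model of $\RCA$ can be made $\Delta^0_2$-definable by adding sets, while preserving $\RCA$. We need to preserve well-orders too.

\begin{proposition}\label{forcing}
Every countable model $\mathfrak M$ of $\RCA$ extends to a model of $\RCA$ with the same first-order part, in which the standard cut is $\Sigma^0_2$-definable and every well-order of $\mathfrak M$ is still a well-order.
\end{proposition}
\begin{proof}
Let $M$ be the first-order part. For $M$-finite sequences $\nu\subseteq\nu'$, call $\nu'$ an \emph{$i$-extension} of $\nu$ if all new entries are at least $i$. A condition is a pair $(\nu,i)$ with $\nu$ an $M$-finite sequence and $i$ \emph{standard}. It is extended by $(\nu',i')$ if $\nu'$ is an $i$-extension of $\nu$ and $i'\geq i$. For fixed $i$, being an $i$-extension is a decidable relation in $\mathfrak M$. Take a sequence of conditions that meets the countably many dense sets below, and let $c$ be the union of their first components.

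\emph{The cut.} We can always increase $i$, and we can always lengthen $\nu$ beyond a given element of $M$ by appending copies of $i$. So $c\colon M\to M$ is total, its initial segments are $M$-finite, and it takes standard values cofinally often. For each standard $i$ it is eventually at least $i$. Hence the $\Sigma^0_2$ formula ``$c(t)\geq i$ for all large $t$'' defines the standard cut.

\emph{Induction.} A $\Sigma^0_1$ formula in $c$ can be written as $\exists l\,\theta(x,c{\restriction}l)$, with $\theta$ decidable in $\mathfrak M$. Given $(\nu,i)$, consider those $x$ for which some $i$-extension of $\nu$ has an initial segment satisfying $\theta(x,\cdot)$. This class is $\Sigma^0_1$ in $\mathfrak M$. If it is empty, $(\nu,i)$ ensures that no $x$ satisfies the formula. Otherwise it has a least element $x$, witnessed by some $\nu'$, and $(\nu',i)$ ensures that $x$ is the least solution. So the $\Sigma^0_1$ least number principle, and hence $\Sigma^0_1$-induction, holds relative to $c$. The sets that are $\Delta^0_1$ in $c$ and sets from $\mathfrak M$ therefore form a model of $\RCA$ \cite[Lemma IX.1.8]{SOSOA}.

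\emph{Well-orders.} Let $\alpha$ be a well-order of $\mathfrak M$, and $\Phi$ a Turing functional with parameters from $\mathfrak M$. Let $\ell(\nu)$ be the largest $l\leq|\nu|$ such that $\Phi^\nu(0),\dots,\Phi^\nu(l-1)$ converge within $|\nu|$ steps and descend in $\alpha$. Given $(\nu,i)$, suppose that every $i$-extension of $\nu$ has a further $i$-extension with a larger value of $\ell$. Iterating the search for such an extension, by primitive recursion in $\mathfrak M$, would produce an infinite descending sequence in $\alpha$. So some $i$-extension $\nu'$ has no such further extension. The condition $(\nu',i)$ ensures that $\Phi^c$ is not an infinite descending sequence in $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conservation}]
MSCT soundness implies every axiom of $\mathsf T$, by Theorem~\ref{main}. Suppose that $\mathsf T$ does not prove the $\Pi^1_1$ sentence $\psi$. Extend a countable model of $\mathsf T+\neg\psi$ by Proposition~\ref{forcing}. The extension still satisfies $\mathsf T+\neg\psi$, and it satisfies MSCT soundness. This proves conservativity. The sentence $\WO(\omega_3)$ is $\Pi^1_1$, and is unprovable in $\mathsf T$ by Theorem~\ref{classical}. The assertion about $\BS$ is Proposition~\ref{bounding} below.
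\end{proof}

\begin{corollary}
Over $\RCA$, MSCT soundness is not equivalent to any set of $\Pi^1_1$ sentences. In particular, it is not equivalent to $\WO(\alpha)$ for any primitive recursive order $\alpha$.
\end{corollary}
\begin{proof}
Such a set would be provable in $\mathsf T$, and hence in $\RCA+\IS$. But $\RCA+\IS+{}$MSCT soundness proves $\WO(\omega_3)$, contrary to Theorem~\ref{classical}.
\end{proof}

\subsection{Adding \texorpdfstring{$\BS$}{bounding}}

The second construction adapts the usual way of obtaining models of $\BS+\neg\IS$ as initial segments; compare \cite[Section 4]{Sim}.

\begin{proposition}\label{bounding}
$\RCA+\BS+{}$MSCT soundness does not prove $\WO(\omega_3)$.
\end{proposition}
\begin{proof}
By Theorem~\ref{classical}, some model of $\RCA+\IS$ contains an infinite descending sequence $X$ in $\omega_3$. Its first-order part $M$ is nonstandard. We work in $(M,X)$, and formulas may mention $X$. Let $\ell(e,k,t)$ be the largest $l\leq t$ such that $\Phi^X_e(0),\dots,\Phi^X_e(l-1)$ converge within $t$ steps and descend in $\omega^{\omega^k}$. Let $R(k,a,b)$ be the $\Pi_1$ formula which says that $b>a$ and:
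\begin{enumerate}[(i)]
\item for each bounded formula $\theta(x,y)$ with code at most $a$ and each $x\leq a$, if $\exists y\,\theta(x,y)$ then $\exists y\leq b\,\theta(x,y)$;
\item $\ell(e,k,t)=\ell(e,k,b)$ for all $e\leq a$ and $t\geq b$.
\end{enumerate}
For standard $k$ and any $a$, such a $b$ exists. For (i) use strong $\Sigma_1$-collection. For (ii), each $\ell(e,k,\cdot)$ is non-decreasing, and is bounded by Theorem~\ref{classical}. So it is eventually constant, and $\BS$ gives a common stage for all $e\leq a$.

Fix a nonstandard $a_0$. For standard $k$, let $a_{k+1}$ be the least $b$ with $R(k,a_k,b)$. Let $J$ be the initial segment of all numbers below some $a_k$. By (i), $J$ is closed under addition and multiplication, and is $\Sigma_1$-elementary in $(M,X)$.

Let $\psi(k)$ be the $\Sigma_2$ formula stating that there is a sequence $b_0,\dots,b_k$ with $b_0=a_0$ and $R(j,b_j,b_{j+1})$ for all $j<k$. In $J$ it holds for all standard $k$. If it held in $J$ for a nonstandard $k$, then external induction would give $b_j\geq a_j$ for all standard $j$, because $R(j,a,b)$ remains true when $a$ is decreased. The code of the sequence could not then lie in $J$. So $\psi$ defines the standard cut in $J$, and in particular $J\neq M$.

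A proper $\Sigma_1$-elementary initial segment of a model of $\Sigma_1$-induction satisfies $\Sigma_2$-bounding \cite[Chapter 10]{Kaye}. Thus $J$, with the sets that are $\Delta_1$-definable in $(J,X\cap J)$, is a model of $\RCA+\BS$. By elementarity, $X\cap J$ is still an infinite descending sequence in $\omega_3$.

Finally, let $e\in J$ and let $k$ be standard. Choose a standard $j\geq k$ with $e\leq a_j$. By (ii), $\ell(e,k,t)\leq\ell(e,j,t)\leq a_{j+1}$ for all $t$. So in $J$ the function $\Phi^X_e$ is not an infinite descending sequence in $\omega^{\omega^k}$. Hence the model satisfies $\mathsf T$, and therefore MSCT soundness.
\end{proof}

\subsection{P\'eter-Ackermann functions}

A second question in \cite{FPSY} concerns their generalized P\'eter-Ackermann programs $A^n_f$, where $n\geq1$ and $f\colon\N\to\N$ is the base function. These have the safe description $\A_n$, and $A^1_f$ is the usual P\'eter-Ackermann function relative to $f$. It is shown in \cite[Section 4]{FPSY}, within $\RCA$, that $A^n_f$ computes the levels $F_{\alpha,f}$, $\alpha<\omega^n$, of the fast growing hierarchy over $f$, and that $F_{\alpha,f}$ is total for all $f$ if and only if $\WO(\omega^\alpha)$. Thus $A^n_f$ terminates for all $f$ if and only if $\WO(\omega^{\omega^n})$.

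Let $A^n$ be the case where $f$ is the successor function. \tb{MSCT$^*$ soundness} says that, for all $n$, if $\A_n$ is MSCT then $A^n$ terminates. The question is whether this is equivalent to MSCT soundness. As stated it is not, but it becomes so after relativization.

\begin{proposition}\label{star}
Over $\RCA$:
\begin{enumerate}[(a)]
\item MSCT soundness is equivalent to the statement that, for all $n$ and $f$, if $\A_n$ is MSCT then $A^n_f$ terminates;
\item MSCT$^*$ soundness does not imply $\WO(\omega^\omega)$, and so does not imply MSCT soundness.
\end{enumerate}
\end{proposition}
\begin{proof}
The statement in (a) is a special case of MSCT soundness. Conversely, assume it, and let $\IS(n)$ hold with $n\geq1$. Then $\A_n$ is MSCT by Example~\ref{lex}, so all $A^n_f$ terminate and $\WO(\omega^{\omega^n})$ holds. Now apply Theorem~\ref{main}.

For (b), let $H$ be the computable function given by $H(m)=m+1$ plus the total length of the computations of $A^n$ with $n$ and all inputs at most $m$. The theory $\RCA+{}$``$H$ is total'' proves MSCT$^*$ soundness. By the relativized form of Parsons' theorem (see \cite[Chapter IV]{HP}), its provably total computable functions are primitive recursive in $H$. If it proved $\WO(\omega^\omega)$, it would prove that $A^1_H$ is total. But $A^1_H$ is not primitive recursive in $H$, by the usual domination argument.
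\end{proof}

\section{Conclusion}

Together with the main theorem of \cite{FPSY}, our results give the following picture over $\RCA$:
\begin{itemize}
\item MSCT soundness $=\forall n\,(\IS(n)\to\WO(\omega^{\omega^n}))$;
\item ISCT soundness $=\WO(\omega_3)>$ MSCT soundness $>\WO(\omega^{\omega^n})$ for each standard $n$;
\item the $\Pi^1_1$ consequences of MSCT soundness are exactly those of $\mathsf T$.
\end{itemize}
The two forms of soundness are equivalent under $\IS$, but not under $\BS$. Both questions of \cite{FPSY} have negative answers, and the second has a positive answer after relativization.

For an individual ISCT set of degree $d$, Lemma~\ref{simulate} and Theorem~\ref{rank} place the least ordinal admitting a ranking function between $\omega^d$ and $\omega^d\cdot K$. We have not determined its leading coefficient. That coefficient plays no role in the equivalences above.

\end{document}
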